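# Decomposition groups from prime counts: a short proof of Ivanov's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov proved that several kinds of arithmetic data on the fundamental group of a ring of $S$-integers determine one another: the decomposition groups at $S$, the cyclotomic character, the $S$-class groups of the finite covers, and the numbers of primes above $S$ in those covers. His proof uses Demushkin groups, Poitou–Tate duality and an automorphic theorem of Chenevier and Clozel. We give a short proof of the full theorem that uses none of these. Its main step needs only Kummer theory and orbit counting.

## 1. Introduction

Let $K$ be a number field, $S$ a finite set of primes of $K$ containing the archimedean ones, and $S_f$ the set of finite primes in $S$. Let $K_S/K$ be the maximal extension unramified outside $S$, and put $G=\operatorname{Gal}(K_S/K)$.

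Let $P$ be the finite set of rational primes that are invertible in $\mathcal O_{K,S}$. For $q\in P$, let $\chi_q\colon G\to\mathbb Z_q^\times$ be the $q$-adic cyclotomic character. Let $X$ be the set of primes of $K_S$ above $S_f$, and let $D_x\subseteq G$ be the stabilizer of $x\in X$. Throughout, $U$ denotes an open subgroup of $G$ and $L$ its fixed field.

**Theorem** (Ivanov [I1, Theorem 1.1]). *Suppose that $\#P\ge 2$, and let $p\in P$. Given the profinite group $G$ and the number $p$, each of the following data determines all the others:*

- **(i)** *the decomposition subgroups $D_x\subseteq G$, for $x\in X$;*
- **(ii)** *the restriction of $\chi_p$ to some open subgroup;*
- **(iii)** *the group $\mathrm{Cl}_S(L)$, for every $U$ with $L$ totally imaginary;*
- **(iii′)** *the number $\#(\mathrm{Cl}_S(L)/p)$, for every $U$ with $L$ totally imaginary;*
- **(iv)** *the number $\#S(L)$ of primes of $L$ above $S$, for every $U$.*

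*If every $D_x$ is the full local Galois group, these data are also equivalent to*

- **(ii′)** *the restriction of the cyclotomic character to some open subgroup.*

Here "determines" means that the second datum can be constructed from $G$, $p$ and the first datum alone. In particular, an isomorphism between two such groups, for the same $p$, respects all the data if it respects one.

The cyclotomic character in (ii′) is the action of $G$ on the roots of unity of $K_S$. If $q\notin P$ and $\mu_{q^n}\subset K_S$, then $\varphi(q^n)\le[K:\mathbb Q]$, as one sees from the ramification at a prime above $q$ outside $S$. So on a small enough open subgroup this character is just the family $(\chi_q)_{q\in P}$.

### Previous work

To my knowledge, the proof in [I1] is the only proof of the theorem in the literature. It adapts Neukirch's Brauer group argument [N1] in three stages.

1. Poitou–Tate duality and a limit argument show which Demushkin subgroups of rank two lie in a decomposition group. This locates the Sylow $p$-subgroups of the $D_x$ with $x\nmid p$.
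2. A second cohomological argument assembles these Sylow subgroups into decomposition groups.
3. The primes above $p$ are treated separately. This needs the theorem of Chenevier and Clozel [CC, Theorem 5.1] that their decomposition groups are the full local groups. That theorem rests on automorphic base change and the local Langlands correspondence. It also enters stage 1 and the recovery of $\chi_p$.

The later treatments [I2, §2], [I3] and [Sh, §2] build on this method. Karshon and Shusterman [KS] recently extended Neukirch's argument to "$\ell$-sealed" extensions, a class which does not contain $K_S$ when $S$ is finite.

### What is new

The statement is Ivanov's. The proofs of its two substantial implications are new.

- **From prime counts to decomposition groups (§2).** Above a suitable cyclotomic tower, each prime over $S_f$ is the only such prime that splits completely in a certain Kummer extension. The prime counts recognize extensions of this kind. The argument treats all residue characteristics at once. It uses no cohomology, no class field theory and no structure theory of local Galois groups.
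- **From decomposition groups to $\chi_p$ (§4).** We read off $\chi_p(g)$ as the negative inverse of a trace, for elements $g$ that lie in no decomposition group.

Beyond basic algebraic number theory, the whole proof uses only the four textbook facts listed in §3. All four are also used in [I1].

### Credits

Recovering the boundary subgroups of a curve from the numbers of cusps of its covers is an idea of Tamagawa [T] and Mochizuki [Mo]. Asymptotic counts of primes in towers are used in [I2] for primes outside $S$. Roots of $S$-units are used in [I1, §2.3] to produce tame ramification. The computation that ends Lemma 2 is the classical one for abelian radical extensions (compare [Sc]). The routine steps in §4 concerning archimedean primes, class groups and the set $P$ follow [I1], as does the idea of using the principal ideal theorem.

## 2. From prime counts to decomposition groups

Fix $\ell\in P$ with $\ell\ne p$. All subgroups are closed. For a subgroup $H\subseteq G$, put
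$$H_x=H\cap D_x,\qquad s(H)=\#(H\backslash X).$$
The orbits $Hx$ are the primes above $S_f$ of the fixed field of $H$. Two distinct primes of that field already differ on a number field, so
$$s(H)=\sup_{U\supseteq H}s(U).\tag{1}$$
Since $s(U)$ grows as $U$ shrinks, we may restrict $U$ to lie in any given open subgroup containing $H$. The space $X=\varprojlim U\backslash X$ is compact. An element of $K_S$ is fixed by $U_x$ if and only if it lies in the completion $L_x$ of $L$ at $x$.

For subgroups $M\trianglelefteq N$ of $G$, put
$$T(N,M)=\{Nx\in N\backslash X : N_x\subseteq M\}.$$
This is the set of primes above $S_f$ that split completely in the extension with group $N/M$.

**Lemma 1.** *If $s(N)<\infty$ and $N/M$ is torsion-free, then*
$$\#T(N,M)=\inf_V\frac{s(V)}{[N:V]},$$
*where $V$ runs over the open normal subgroups of $N$ containing $M$.*

*Proof.* The orbit $Nx$ is the union of $[N:VN_x]=[N:V]/[N_x:V_x]$ orbits of $V$. Hence
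$$\frac{s(V)}{[N:V]}=\sum_{Nx\in N\backslash X}\frac1{[N_x:V_x]}.$$
As $V$ shrinks to $M$, the index $[N_x:V_x]$ increases to the order of the image of $N_x$ in $N/M$. This order is $1$ if $Nx\in T(N,M)$. Otherwise it is infinite, because $N/M$ is torsion-free. ∎

**Lemma 2.** *Let $N=U\cap\ker\chi_p\cap\ker\chi_\ell$. Then $s(N)<\infty$, and for every $y\in X$ there is $M\trianglelefteq N$ such that $N/M$ is torsion-free and $T(N,M)=\{Ny\}$.*

*Proof.* The group $U/N$ embeds in $\mathbb Z_p^\times\times\mathbb Z_\ell^\times$. A local field has only finitely many roots of unity, so the image of each $U_x$ has infinite projection to both factors. This image is therefore open. Indeed, $\mathbb Z_p^\times\times\mathbb Z_\ell^\times$ has an open subgroup isomorphic to $\mathbb Z_p\times\mathbb Z_\ell$, in which every closed subgroup is the product of its projections. Thus $s(N)<\infty$. By (1) we may shrink $U$, without changing $N$, so that $U$ and $N$ have the same orbits on $X$.

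Choose $q\in\{p,\ell\}$ with $y\nmid q$. Since the class number of $L$ is finite, there is a nonzero $a\in\mathcal O_L$ whose prime divisors are exactly the primes above $S_f$ other than $y|_L$. Replacing $a$ by a power, we may assume that $a\equiv1\pmod{y|_L}$.

As $a$ is an $S$-unit and $q\in P$, all $q$-power roots of $a$ lie in $K_S$. Let $M$ be the subgroup of $N$ that fixes all of them. By Kummer theory $N/M$ embeds in $\mathbb Z_q$, so it is torsion-free.

By Hensel's lemma, $a$ has a $q^n$-th root in $L_y$ for every $n$. The group $N_y$ fixes this root and fixes $\mu_{q^n}$. Hence $N_y\subseteq M$.

Conversely, suppose that $N_x\subseteq M$. Since $U_x/N_x$ is abelian, the elements of $U_x$ commute in their action on the $q$-power roots of $a$. Pick $\sigma\in U_x$ with $\chi_q(\sigma)\neq1$. Given $n$, choose $\alpha$ with $\alpha^{q^n}=a$ and an integer $k\equiv\chi_q(\sigma)\pmod{q^n}$. Any $\tau\in U_x$ satisfies $\tau\alpha=\zeta\alpha$ for some $\zeta\in\mu_{q^n}$, and then
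$$\tau\sigma\alpha=\sigma\tau\alpha=\zeta^k\sigma\alpha.$$
So $\beta=\alpha^k/\sigma\alpha$ is fixed by $U_x$, that is, $\beta\in L_x$. Let $v_x$ be the normalized valuation of $L_x$. From $\beta^{q^n}=a^{k-1}$ we get
$$(\chi_q(\sigma)-1)\,v_x(a)\equiv0\pmod{q^n}.$$
This holds for every $n$, so $v_x(a)=0$. By the choice of $a$, it follows that $x\in Uy=Ny$. ∎

**Corollary 3.**

(a) *The map $x\mapsto D_x$ is injective. Hence $X$ is isomorphic, as a $G$-set, to the set of decomposition groups under conjugation.*

(b) *Some element of $G$ lies in no $D_x$.*

*Proof.* (a) If $x\ne y$, choose $U$ with $Ux\ne Uy$. The group $M$ of Lemma 2 contains $N_y$ but not $N_x$. So $D_x\ne D_y$.

(b) Apply Lemma 2 with $U=G$, choosing one group $M$ for each of the finitely many orbits $Ny$. Every $N_x$ lies in one of these groups. Each of them is a proper subgroup of $N$, because $s(N)\ge2$. Since $N/M$ is torsion-free, each has infinite index, and thus Haar measure zero in $N$. So they do not cover $N$. ∎

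**Proposition 4.** *Let $U_1\subseteq G$ be open. The group $G$ and the numbers $s(U)$ for open $U\subseteq U_1$ determine the decomposition groups $D_x$.*

*Proof.* Call a pair $(N,M)$ of subgroups of $U_1$ a *marker* if
$$N\trianglelefteq G,\quad M\trianglelefteq N,\quad s(N)<\infty,\quad N/M\text{ is torsion-free},\quad \#T(N,M)=1.$$
By (1) and Lemma 1, the given numbers tell us which pairs are markers.

Let $(N,M)$ be a marker, with $T(N,M)=\{Ny\}$, and let $g\in G$. The group $N/(M\cap gMg^{-1})$ is torsion-free, since it embeds in $N/M\times N/gMg^{-1}$. Moreover
$$T(N,M\cap gMg^{-1})=\{Ny\}\cap\{Ngy\}.$$
By (1) and Lemma 1 again, the given numbers therefore determine
$$W(N,M):=\{g\in G:\#T(N,M\cap gMg^{-1})=1\}=ND_y.$$

Now let $U\subseteq U_1$ be open and normal in $G$. By Lemma 2, every $y\in X$ arises from a marker with $N\subseteq U$. So we have determined the set
$$\mathcal D(U):=\{U\cdot W(N,M):(N,M)\text{ a marker with }N\subseteq U\}=\{UD_y:y\in X\}.$$

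Finally, a subgroup $D\subseteq G$ is one of the $D_y$ if and only if $UD\in\mathcal D(U)$ for every such $U$. Necessity is clear. For sufficiency, consider the sets $\{y\in X:UD_y=UD\}$. They are nonempty, they are closed because they are finite unions of $U$-orbits, and they shrink as $U$ shrinks. By compactness some $y$ lies in all of them. Then
$$D=\bigcap_U UD=\bigcap_U UD_y=D_y.\qquad∎$$

## 3. Four standard facts

For $L$ totally imaginary, let $U^\circ$ be the closed subgroup generated by the commutators of $U$ and all the $U_x$. Its fixed field $L^\circ$ is the maximal abelian unramified extension of $L$ in which all primes above $S$ split completely. Write $(\mathbb Z/m)[U\backslash X]^0$ for the module of functions $U\backslash X\to\mathbb Z/m$ with sum zero.

**(A) The Kummer sequence.** For $L$ totally imaginary and $m$ a power of $p$, there is an exact sequence
$$0\to \mathrm{Cl}_S(L)/m\to H^2(U,\mu_m)\xrightarrow{\ \mathrm{inv}\ }(\mathbb Z/m)[U\backslash X]^0\to0,$$
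where $\mathrm{inv}$ is given by the local invariants of Brauer classes. The sequence is $G$-equivariant if $U$ is normal. Restriction to a smaller open subgroup induces extension of ideals on the left, and multiplies each invariant by the local degree. This comes from the $m$-th power map on the $S$-units of $K_S$ and their cohomology [NSW, (8.3.11)]. In particular,
$$\#H^2(U,\mu_m)=\#(\mathrm{Cl}_S(L)/m)\cdot m^{s(U)-1}.\tag{2}$$

**(B) Reciprocity and the principal ideal theorem.** For $L$ totally imaginary, $U/U^\circ\cong\mathrm{Cl}_S(L)$, and the map $\mathrm{Cl}_S(L)\to\mathrm{Cl}_S(L^\circ)$ is zero.

Indeed, reciprocity identifies this map with the transfer from the finite group $U/U^{\circ\circ}$ to its commutator subgroup $U^\circ/U^{\circ\circ}$. That transfer vanishes by Furtwängler's theorem [N2, Chapter VI, §7].

**(C) Tate's Euler characteristic formula** [Mi, Theorem I.5.1]. For every $U$, the number of complex primes of $L$ is
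$$r_2(L)=\dim H^1(U,\mathbb F_p)-\dim H^2(U,\mathbb F_p)-1.$$

**(D) Local class field theory** [N2, Chapter V], used only for (ii′). For a profinite group $H$ and a prime $q$, put $\rho_q(H)=\dim_{\mathbb Q_q}\operatorname{Hom}_{\rm cont}(H,\mathbb Q_q)$. Let $H$ be the absolute Galois group of $K_v$, with $v$ finite. Then $\rho_q(H)-1$ equals $[K_v:\mathbb Q_q]$ if $v\mid q$, and equals $0$ otherwise.

## 4. Proof of the theorem

Let $U_0$ be the intersection of all open subgroups of $G$ of index at most $p$. It is open by Hermite's theorem. Its fixed field $L_0$ contains $\mu_{2p}$, since $\varphi(2p)\le p$. In particular $L_0$ is totally imaginary.

By (C), the pair $(G,p)$ determines $r_2(L)$ for every $U$. It therefore determines
$$[L:\mathbb Q]=2r_2(L_0)\,\frac{[G:U]}{[G:U_0]}.$$
So $(G,p)$ determines the number $[L:\mathbb Q]-r_2(L)$ of archimedean primes of $L$, and whether $L$ is totally imaginary.

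### Each of (ii), (iii), (iii′), (iv) determines (i)

By Proposition 4, it suffices to find $s(U)$ for all $U$ inside some known open subgroup.

Given (iv), subtract the number of archimedean primes from $\#S(L)$.

Given (iii) or (iii′), take $U\subseteq U_0$. Then $\mu_p\cong\mathbb Z/p$ as a $U$-module, so (2) with $m=p$ gives $s(U)$.

Given (ii), take $U\subseteq U_0$ inside the subgroup on which $\chi_p$ is known. Then all the $U$-modules $\mu_{p^n}$ are known. Since $\mathrm{Cl}_S(L)$ is finite, (2) gives
$$s(U)=1+\lim_{n\to\infty}\frac1n\log_p\#H^2(U,\mu_{p^n}).$$

### (i) determines (iii), (iii′) and (iv)

The decomposition groups determine $U^\circ$, and hence $\mathrm{Cl}_S(L)\cong U/U^\circ$ by (B). By Corollary 3(a), $s(U)$ is the number of $U$-conjugacy classes of decomposition groups. Adding the number of archimedean primes gives $\#S(L)$.

### (i) determines (ii)

Put $Y=G\setminus\bigcup_x D_x$. This set is nonempty by Corollary 3(b). Let $g\in Y$. An inverse limit of nonempty finite sets is nonempty, so $g$ has no fixed point on $U\backslash X$ for all sufficiently small open normal $U$. For such $U$ we have $gU\subseteq Y$. Thus $Y$ is open and generates an open subgroup of $G$. It now suffices to determine $\chi_p(g)$ modulo $m=p^n$, for every $g\in Y$ and $n\ge1$.

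For $U\subseteq U_0$ open and normal in $G$, the datum (i) determines the $G$-module
$$B_U=\operatorname{im}\bigl(\mathrm{res}\colon H^2(U,\mathbb Z/m)\to H^2(U^\circ,\mathbb Z/m)\bigr).$$
Suppose that $U$ is small enough that $\mu_m\subset L$ and that $g$ has no fixed point on $U\backslash X$.

The restriction map $H^2(U,\mu_m)\to H^2(U^\circ,\mu_m)$ kills $\mathrm{Cl}_S(L)/m$, by (B). It preserves local invariants, because the primes above $S$ split completely in $L^\circ/L$. By (A), its kernel is therefore exactly $\mathrm{Cl}_S(L)/m$. Since $U$ acts trivially on $\mu_m$, its image is $B_U\otimes\mu_m$. Hence there is an isomorphism of $G$-modules
$$B_U\otimes\mu_m\cong(\mathbb Z/m)[U\backslash X]^0 .$$
In particular, $B_U$ is free over $\mathbb Z/m$.

Having no fixed point, $g$ has trace $0$ on the permutation module $(\mathbb Z/m)[U\backslash X]$. The quotient of that module by its sum-zero submodule is the trivial module $\mathbb Z/m$. So $g$ has trace $-1$ on the sum-zero submodule, and
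$$\chi_p(g)\cdot\operatorname{tr}(g\mid B_U)=-1\quad\text{in }\mathbb Z/m.$$
Thus $\chi_p(g)\bmod m$ is the eventual value of $-\operatorname{tr}(g\mid B_U)^{-1}$ as $U$ shrinks. This determines it.

### The datum (ii′)

Clearly (ii′) determines (ii). Conversely, suppose that (i) is given and that every $D_x$ is the full local group. By (D) and Corollary 3(a), for every rational prime $q$ we know the number
$$\sum_{Gx\in G\backslash X}\max\{0,\rho_q(D_x)-1\}=\sum_{v\in S_f,\ v\mid q}[K_v:\mathbb Q_q].\tag{3}$$
It equals the known number $[K:\mathbb Q]$ if and only if $q\in P$. So $P$ is determined. The previous step, applied with each $q\in P$ in place of $p$, determines every $\chi_q$ on the open subgroup generated by $Y$. This gives (ii′) and completes the proof. ∎

## 5. Two remarks

**Other Galois groups.** The reconstruction in Proposition 4 does not require knowing $p$ or $\ell$. The only property of the Galois extension $K_S/K$ used in §2 is that it contains all $p$-power and $\ell$-power roots of its $S$-units. So Corollary 3 and Proposition 4 hold for every Galois extension of $K$ with this property. An example is the maximal prosolvable subextension of $K_S/K$, to which the theorem of Chenevier and Clozel does not apply.

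**The extra hypothesis for (ii′).** Each $D_x$ is a quotient of the local Galois group. So the left side of (3) is always at most the right side, with equality if the decomposition groups above $q$ are full. Our determination of $P$ therefore needs fullness only above the primes of $P$. When $\#P\ge2$, this follows from [CC, Theorem 5.1]. If one is willing to use that theorem, (ii′) is thus equivalent to the other data with no extra hypothesis. The proof of the theorem as stated does not use this remark.
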